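\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathfrak B}

\begin{document}
\title{Cellular Structures on Brauer Type Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that Chen's Brauer type algebra $B_G(\Upsilon)$ is cellular and quasi-hereditary for every finite pseudo reflection group $G$, provided its loop parameters are nonzero. We also prove that the algebra of an infinite Coxeter group is never affine cellular. For nonzero loop parameters this answers both of Chen's questions on cellular structures.
\end{abstract}

\tableofcontents

\section{Introduction}

Graham and Lehrer \cite{GL} showed that Brauer algebras are cellular, which makes their representation theory accessible at the parameters where they are not semisimple. The same is known for the simply laced Brauer algebras of Cohen, Frenk and Wales \cite{CFW} and for cyclotomic Brauer algebras \cite{Go}.

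Guided by flat connections, Chen \cite{Ch} attached a Brauer type algebra $B_G(\Upsilon)$ to every finite pseudo reflection group and every Coxeter group. He found cellular structures for dihedral groups and for $H_3$. He then asked whether $B_G(\Upsilon)$ is cellular for every finite $G$, and whether it is affine cellular, in the sense of K\"onig and Xi \cite{KX}, when $G$ is an affine Coxeter group.

Later work concerns mainly a generic loop parameter, and a slightly larger algebra with one relation omitted. Marin \cite{Ma2} described its first nontrivial quotient. Andreou \cite{An} proved generic semisimplicity, found a basis, and settled freeness with the help of a computer. Here we treat all nonzero values of the parameters and obtain the following.

\begin{itemize}
\item For finite $G$, the algebra has a basis of monomials and a heredity chain. The proof does not use the classification (Theorem 3.1).
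\item For finite $G$, it is cellular (Sections 4--6).
\item For an infinite Coxeter group, it has an infinite dimensional simple module (Section 7).
\end{itemize}

We fix notation. Let $G\subset U(V)$ be a finite pseudo reflection group, with set of pseudo reflections $R$. The letters $H,H'$ denote reflection hyperplanes, and $R(H,H')=\{s\in R: sH'=H\}$. For $H\ne H'$, the edge $L=H\cap H'$ is \emph{crossing} if it lies in no third reflection hyperplane. We then call $H,H'$ \emph{transverse} and write $H\pitchfork H'$. Let $G_L$ be the pointwise stabilizer of $L$. The data $\Upsilon$ consist of numbers $\mu_s\in\C^\times$ and loop parameters $\tau_H\in\C$, constant on $G$-orbits.

\begin{defi}[\cite{Ch}]
The algebra $\B=B_G(\Upsilon)$ is generated by $\C G$ and elements $e_H$, with the relations
\begin{itemize}
\item[(1)] $we_Hw^{-1}=e_{wH}$;
\item[(2)] $e_H^2=\tau_He_H$;
\item[(3)] $we_H=e_H$ if $w$ fixes $H$ pointwise, or if $wH=H$ and $w\in G_L$ for a noncrossing edge $L\subset H$;
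\item[(4)] $e_He_{H'}=e_{H'}e_H$ if $H\pitchfork H'$;
\item[(5)] $e_He_{H'}=\sum_{s\in R(H,H')}\mu_s\,s\,e_{H'}$ if $H\cap H'$ is a noncrossing edge.
\end{itemize}
\end{defi}

\begin{thm}
Let $G$ be any finite pseudo reflection group, and suppose all $\tau_H\neq0$. Then $B_G(\Upsilon)$ is cellular and quasi-hereditary.
\end{thm}

\begin{thm}
Let $W$ be an infinite Coxeter group of finite rank. Then $B_W(\Upsilon)$ is not affine cellular, for any $\Upsilon$.
\end{thm}

The starting observation is that relation (3) collapses the sum in (5) to a single term. So $\B$ is a twisted monoid algebra, and we can follow the approach to cellularity of East \cite{Ea} and Wilcox \cite{Wi}.

The difficulty is the involution. Chen's involution $w\mapsto w^{-1}$ cannot serve in general, because it exchanges nonreal characters with their conjugates. Matrix transposition does better, but it still moves some simple modules, for example for $G(3,3,3)$. We therefore combine transposition with two ways of choosing a new involution (Lemma 2.1 and Proposition 4.1). For types $D$ and $E$ we quote \cite{CFW}. For $G_{33}$ and $G_{34}$ we use character degrees and class sizes from the Atlas \cite{At}.

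Section 2 collects preliminaries, and Section 3 gives the general structure. Sections 4--6 prove cellularity along the Shephard--Todd list, and Section 7 treats infinite groups. Facts about individual groups and their arrangements are taken from \cite{LT} and \cite[Appendix C]{OT}. Until Section 7, $G$ is finite and all $\tau_H\ne0$.

\section{Preliminaries}

\subsection{Cellular algebras}

A cellular structure \cite{GL} on an algebra $A$ consists of a finite poset $\Lambda$, a linear anti-involution $\theta$, and a basis $\{C^\lambda_{ij}\}$ such that $\theta(C^\lambda_{ij})=C^\lambda_{ji}$ and
\begin{equation}\label{cell}
aC^\lambda_{ij}\equiv\sum_{i'}r_a(i',i)\,C^\lambda_{i'j}\qquad(a\in A).
\end{equation}
The congruence is modulo basis elements with label smaller than $\lambda$, and $r_a(i',i)$ does not depend on $j$. Direct products and tensor products of cellular algebras are cellular.

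\begin{lem}
Let $A=S\oplus I$, where $S$ is a semisimple unital subalgebra and $I$ is an ideal. Suppose $A$ has a cellular basis whose lower cells form a basis of $I$, and whose remaining elements are matrix units of $S$. Then $T\oplus I$ is cellular for every semisimple unital subalgebra $T\subset S$.
\end{lem}

\begin{proof}
Conjugation by a unit of $S$ does not change the isomorphism type of $T\oplus I$. So we may assume that $T$ sits in each matrix factor of $S$ in standard block diagonal form. Then $T$ has matrix units with $\theta(E_{ij})=E_{ji}$. Adjoin these to the given basis of $I$, as maximal cells.
\end{proof}

\subsection{Symmetric representations}

Let $\Gamma$ be a finite group and $\varphi$ an automorphism with $\varphi^2=1$. Put $\theta(w)=\varphi(w)^{-1}$. A representation $\rho$ is \emph{symmetric} if $\rho(\theta w)=\rho(w)^T$ in some basis. Equivalently, it has a nondegenerate symmetric bilinear form for which $\theta(w)$ is the adjoint of $w$. The group $\Gamma$ is \emph{symmetric} if all its irreducible representations are. The twisted Frobenius--Schur theorem \cite{KM} gives the following test.

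\begin{lem}
The group $\Gamma$ is symmetric if and only if the sum of its irreducible degrees equals the number of elements fixed by $\theta$. This is the number of involutions in the coset $\Gamma\varphi$ of $\Gamma\rtimes\mathbb Z/2$.
\end{lem}

For matrix groups we always take $\varphi$ to be complex conjugation. On a unitary group $\theta$ is then transposition. Finite Coxeter groups, in real coordinates, are symmetric because their representations are realizable over $\mathbb R$. The next lemma is known \cite{Ca}.

\begin{lem}
The groups $G(m,1,r)$, and $G(m,2,r)$ for even $m$, are symmetric.
\end{lem}

\begin{proof}
The standard generators of $G(m,1,r)$ are fixed by $\theta$. In Young's orthogonal form on standard $m$-multitableaux they act by symmetric matrices.

Such a representation splits on $G(m,2,r)$ exactly when its multipartition is invariant under rotating the components by $m/2$. This rotation permutes the basis as an involution, and the two constituents are its eigenspaces. They are real subspaces, so the form is nondegenerate on each.
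\end{proof}

\section{Basic Structure of $B_G(\Upsilon)$}

We use three facts from \cite[Section 5]{Ch}.
\begin{itemize}
\item Transverse hyperplanes have orthogonal normals.
\item For $H\ne H'$ we have $R(H,H')\subset G_{H\cap H'}$.
\item There is a $\B$-module $\bigoplus_H\C v_H$, the Lawrence--Krammer module, with $wv_H=v_{wH}$, $e_Hv_H=\tau_Hv_H$ and $e_Hv_{H'}=c(H,H')v_H$. Here $c(H,H')=\sum_{s\in R(H,H')}\mu_s$ for $H\neq H'$. This sum is empty when $H\pitchfork H'$.
\end{itemize}

Let $L=H\cap H'$ be noncrossing and $s,s'\in R(H,H')$. Then $s^{-1}s'\in G_L$ stabilizes $H'$, so $se_{H'}=s'e_{H'}$ by (3). Hence (5) can be replaced by
\[
e_He_{H'}=c(H,H')\,se_{H'}=c(H,H')\,e_Hs ,
\]
read as $e_He_{H'}=0$ if there is no such $s$. A \emph{monomial} is a nonzero product of elements of $G$ and of the $e_H$.

\begin{lem}
The algebra $\B$ is the direct sum of the distinct lines spanned by monomials.
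\end{lem}

\begin{proof}
Every defining relation now has the form $x=\lambda y$, with $x,y$ words and $\lambda\in\C$. Join two words when one such relation with $\lambda\ne0$ transforms one into the other. The ideal of relations is the direct sum of its intersections with the spans of the connected components. Each component contributes at most one dimension to the quotient.
\end{proof}

For a set $B$ of pairwise transverse hyperplanes, called a \emph{transverse set}, put $e_B=\prod_{H\in B}e_H$. Then
\begin{equation}\label{mult}
e_He_B=\begin{cases}
\tau_He_B & \text{if } H\in B,\\
e_{B\cup\{H\}} & \text{if $H$ is transverse to all members of } B,\\
c(H,H')\,se_B & \text{if } H'\in B \text{ and $H\cap H'$ is a noncrossing edge.}
\end{cases}
\end{equation}
There is a similar formula for $e_Be_H$. So every monomial $x$ lies in $\C^\times Ge_B$ for some $B$. The largest possible $|B|$ is the \emph{depth} of $x$. It is unchanged by multiplication by $G$ on either side.

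Call $B$ \emph{full} if $e_B$ is nonzero and has depth $|B|$. Let $I_k$ be the span of the monomials of depth at least $k$. By \eqref{mult}, $I_k$ is an ideal, and $\B=\C G\oplus I_1$.

For full $B$, let $\Gamma_B$ be the setwise stabilizer of $B$ in $G$. It commutes with $e_B$. Put
\[
K_B=\{\gamma\in\Gamma_B:\gamma e_B=e_B\},\qquad U_B=\C\Gamma_B/\{x:xe_B=0\}.
\]
The subgroup $K_B$ is normal in $\Gamma_B$, and $U_B$ is a quotient of $\C[\Gamma_B/K_B]$.

\begin{lem}
If $B$ is full, $ke_B=e_B$ for some $k\in G$, and $B\cup kB$ is transverse, then $kB=B$.
\end{lem}

\begin{proof}
We have $e_{kB}=e_Bk^{-1}$. If $H\in kB\setminus B$, this gives $e_{B\cup\{H\}}=e_He_B=\tau_He_B$, contradicting fullness.
\end{proof}

\begin{lem}
If $B$ is full, then $\C^\times Ge_B\cap\C^\times e_BG=\C^\times\Gamma_Be_B$.
\end{lem}

\begin{proof}
We first show that if $B,B'$ are full and $e_{B'}\in\C^\times e_BG$, then there is $k\in G$ with $kB=B'$ and $ke_B\in\C^\times e_B$. Note that $|B|=|B'|$. We use induction on $|B'\setminus B|$.

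Take $H\in B'\setminus B$. From $e_He_{B'}=\tau_He_{B'}$ we get $e_He_B=\tau_He_B\ne0$. By fullness, $H$ fails to be transverse to some $H'\in B$, and then $H'\notin B'$. By \eqref{mult}, $se_B\in\C^\times e_B$ for some $s\in R(H,H')$.

The members of $B\cap B'$ have normals orthogonal to those of $H$ and $H'$, so $s$ fixes these members. Thus $|B'\setminus sB|<|B'\setminus B|$. Also $e_{sB}\in\C^\times e_Bs^{-1}$. Induction gives an element $k'$ for the pair $(sB,B')$, and $k=k's$ works.

Now let $ue_B\in\C^\times e_BG$ and apply the claim to $B'=uB$. Then $\gamma=k^{-1}u$ lies in $\Gamma_B$, and $ue_B=ke_B\gamma\in\C^\times\gamma e_B$. The reverse inclusion is clear.
\end{proof}

The \emph{layer} $J_B$ of a full set $B$ is the span of $Ge_BG$, viewed in $\B/I_{|B|+1}$. By \eqref{mult} it is an ideal there. By Lemma 3.1, $I_k/I_{k+1}$ is the direct sum of the distinct layers of depth $k$.

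\begin{thm}
Let $B$ be full. Choose $u_a\in G$ such that the $u_ae_B$ represent the right $\Gamma_B$-orbits on the lines spanned by $Ge_B$. Choose $v_b$ similarly for the left $\Gamma_B$-orbits on the lines spanned by $e_BG$. Then
\[
J_B=\bigoplus_{a,b}u_a\,U_Be_B\,v_b .
\]
The algebra $\B$ is quasi-hereditary. Its simple modules are indexed by pairs consisting of a layer $J_B$ and a simple $U_B$-module.
\end{thm}

\begin{proof}
The summands span $J_B$. Suppose $u_a\gamma e_Bv_b$ is proportional to $u_{a'}\gamma'e_Bv_{b'}$. Then $u_{a'}^{-1}u_a\gamma e_B\in\C^\times e_BG$, so Lemma 3.3 gives $a=a'$. In the same way $b=b'$. By Lemma 3.1 the sum is direct.

The element $f=e_B/\prod_{H\in B}\tau_H$ is idempotent. Modulo $I_{|B|+1}$, formula \eqref{mult} gives
\[
\B f=\bigoplus_a u_aU_Be_B,\qquad f\B=\bigoplus_b U_Be_Bv_b ,
\]
and Lemma 3.3 gives $f\B f\cong U_B$. So $f\B f$ is semisimple and the product map $\B f\otimes_{f\B f}f\B\to J_B$ is bijective. Hence the layers, taken in order of decreasing depth, form a heredity chain. The classification of simple modules follows.
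\end{proof}

Suppose now that $\overline G=G$ and $\mu_{s^T}=\mu_s$ for all $s\in R$, and that $\tau_{\overline H}=\tau_H$ for all $H$. The defining relations show that
\[
\theta(w)=w^T,\qquad \theta(e_H)=e_{\overline H}
\]
is an anti-involution of $\B$. Call a layer \emph{good} if it equals $J_B$ for a full set $B$ satisfying one of the following:
\begin{itemize}
\item[(a)] $\overline B=B$ and every simple $U_B$-module is symmetric;
\item[(b)] $U_B=\C$ and $\theta$ fixes an element of $Ge_BG$.
\end{itemize}

\begin{prop}
A good layer has a basis satisfying the cellular axioms for $\theta$, modulo deeper layers. If all layers are good, $\B$ is cellular.
\end{prop}

\begin{proof}
In case (a), choose matrix units $E^\lambda_{ij}\in\C\Gamma_B$ for the simple $U_B$-modules, with $\theta(E^\lambda_{ij})=E^\lambda_{ji}$. We may take $v_b=\theta(u_b)$. Put
\[
C^\lambda_{(a,i),(b,j)}=u_aE^\lambda_{ij}\,e_B\,\theta(u_b).
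\]
These elements form a basis of $J_B$, and $\theta$ exchanges their two indices. For $y\in\B$ we have $yu_ae_B\equiv\sum_{a'}u_{a'}x_{a'}e_B$ modulo $I_{|B|+1}$, with $x_{a'}\in\C\Gamma_B$. Multiplying on the right by $E^\lambda_{ij}\theta(u_b)$ gives \eqref{cell}.

In case (b), let $x$ be the fixed element. Use the basis $u_ax\,\theta(u_b)$, where the $u_ax$ represent the lines spanned by $Gx$. Finally, order all cells by decreasing depth.
\end{proof}

If $G=G_1\times G_2$ is a product of pseudo reflection groups, then $\B$ is the tensor product of their algebras. So it remains to prove cellularity for irreducible $G$. For types $A$, $D$ and $E$, rescaling the $e_H$ identifies $\B$ with the simply laced Brauer algebra \cite[Lemma 5.3, Theorem 8.4]{Ch}. That algebra is cellular over $\C$ for nonzero loop parameter \cite{CFW}. Rank one is covered by the next section.

\section{Cases without Deep Layers}

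\begin{prop}
Let $\varepsilon$ be an idempotent in the group algebra of the centre of $G$. Suppose $\varepsilon e_He_{H'}=0$ whenever $H\pitchfork H'$. Then $\varepsilon\B$ is cellular.
\end{prop}

\begin{proof}
On the Lawrence--Krammer module $I_2$ acts as zero, while $ue_H$ has image $\C v_{uH}$. So $B=\{H\}$ is full, and $\C Ge_H$ is induced from the $\Gamma_B$-module $U_B$. The opposite algebra of $\B$ is again of the form $B_G(\Upsilon')$, with $\mu'_s=\mu_{s^{-1}}$. Hence $e_H\C G$ is induced from $U_B$ as a right module.

We have $\varepsilon I_2=0$. Decomposing each $U_B$ into matrix algebras, we get
\[
\varepsilon\B=\varepsilon\C G\oplus\bigoplus_\lambda\Delta_\lambda\otimes\Delta'_\lambda .
\]
Here $\Delta_\lambda$ is an induced left $G$-module, and $\Delta'_\lambda$ is a right $G$-module isomorphic to its dual. Summands with different $\lambda$ multiply to zero. Within a summand,
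\[
(x\otimes x')(y\otimes y')=\beta_\lambda(x',y)\,x\otimes y',
\]
where $\beta_\lambda$ is a possibly degenerate pairing with $\beta_\lambda(x'w,y)=\beta_\lambda(x',wy)$.

Write $\Delta_\lambda=\bigoplus_\chi V_\chi\otimes M_\chi$ and $\Delta'_\lambda=\bigoplus_\chi M'_\chi\otimes V_\chi^*$, where $V_\chi$ runs over the simple $G$-modules. Then $\dim M_\chi=\dim M'_\chi$, and $\beta_\lambda$ is given by pairings $M'_\chi\times M_\chi\to\C$. Choose bases of $M_\chi$ and $M'_\chi$ in which these pairings are diagonal. Fix a basis of each $V_\chi$, independently of $\lambda$, and take the dual basis of $V_\chi^*$.

This gives matched bases $x_i,x'_i$ of $\Delta_\lambda,\Delta'_\lambda$ in which $\beta_\lambda$ is symmetric. Transposition on the factors $\operatorname{End}(V_\chi)$ of $\varepsilon\C G$, together with $x_i\otimes x'_j\mapsto x_j\otimes x'_i$, is then an anti-involution. The matrix units and the elements $x_i\otimes x'_j$ form a cellular basis.
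\end{proof}

\begin{lem}
Let $H_1\pitchfork H_2$, and let $H$ meet each of them in a noncrossing edge. If $c(H,H_1)\ne0=c(H,H_2)$, then $e_{H_1}e_{H_2}=0$.
\end{lem}

\begin{proof}
We have $c(H,H_1)\,se_{H_1}e_{H_2}=e_He_{H_1}e_{H_2}=e_He_{H_2}e_{H_1}=0$.
\end{proof}

In $G(m,p,3)$ with $p<m$, the lemma applies to
\[
H_1=\{z_3=0\},\qquad H_2=\{z_1=z_2\},\qquad H=\{z_1=0\}.
\]
Indeed $R(H,H_1)$ consists of $m$ conjugate reflections, and $R(H,H_2)$ is empty.

\begin{thm}
The algebra $\B$ is cellular if $G$ is irreducible of rank at most two, or is one of $G_{24}$, $G_{26}$, $G_{27}$, $F_4$, $G_{29}$, $G_{31}$.
\end{thm}

\begin{proof}
The irreducible groups of rank at most two, $G_{24}$ and $G_{27}$ have no crossing edges. Each of the other four groups has a single orbit of crossing edges.

The groups $F_4$ and $G_{29}$ have a parabolic subgroup $G(2,1,3)$, and $G_{31}$ has a parabolic subgroup $G(4,2,3)$. The group $G_{26}$ contains $G(3,1,3)$, and no further hyperplane of $G_{26}$ contains any of the three edges used above. So Lemma 4.1 gives $I_2=0$ in all cases. Apply Proposition 4.1 with $\varepsilon=1$.
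\end{proof}

\section{The $G(m,p,n)$ Cases}

Let $G=G(m,p,n)$ with $m\ge2$, $n\ge3$ and $(m,p)\ne(2,2)$. Put $\zeta=e^{2\pi\sqrt{-1}/m}$, and let $t_i$ multiply the $i$-th coordinate by $\zeta$. The hyperplanes are $H^a_{ij}=\{z_i=\zeta^az_j\}$ and, if $p<m$, also $H_i=\{z_i=0\}$.

The nondiagonal reflections form one conjugacy class. So $\theta$ is defined, and conjugation by $G(m,1,n)$ acts on $\B$. Put $p_0=\gcd(p,2)$ and $\widetilde G=G(m,p_0,n)\supset G$.

By Lemma 4.1, $e_{H_k}e_{H^a_{ij}}=0$ when these hyperplanes are transverse. Otherwise this product vanishes by (5), and the same holds in the reverse order. So a nonempty full set is conjugate to one of
\[
\{H_1\},\qquad B_k=\{H^0_{12},H^0_{34},\dots,H^0_{2k-1,2k}\},\qquad B'_k=t_1B_k .
\]
The last is needed only when $n=2k$ and $p$ is even. Accordingly $I_1=I'\oplus I''$, where the ideal $I'$ is generated by the $e_{H^a_{ij}}$ and the ideal $I''$ by the $e_{H_i}$.

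\begin{lem}
Let $r=n-2k$. Restriction to the last $r$ coordinates maps the stabilizer of $B_k$ onto $G(m,p_0,r)$, which is trivial for $r=0$. The kernel fixes $e_{B_k}$.
\end{lem}

\begin{proof}
An element of the stabilizer permutes the first $k$ blocks of two coordinates, may exchange the coordinates inside blocks, and multiplies the $i$-th block by a scalar $c_i$. These scalars contribute $(c_1\cdots c_k)^2$ to the product of the nonzero entries. This gives the stated image.

Exchanges inside blocks fix $e_{B_k}$ by (3). The edge $z_1=z_2=0$ is noncrossing, so (3) also applies to any element of $G$ that is scalar on the first block and trivial elsewhere.

For $k\ge2$, compute $e_{H^a_{23}}e_{B_k}$ by \eqref{mult}, once with $H'=H^0_{12}$ and once with $H'=H^0_{34}$. It follows that the product of the reflections in $H^a_{13}$ and $H^a_{24}$ fixes $e_{B_k}$. Taking $a=0,1$ gives the exchange of the first two blocks and the element $t_1t_2t_3^{-1}t_4^{-1}$. The same holds for any two blocks. All these elements together generate the kernel.
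\end{proof}

\begin{lem}
All layers of positive depth are good.
\end{lem}

\begin{proof}
For $B_k$, use Lemmas 5.1 and 2.3.

For $B=B'_k$, conjugation by $t_1$ shows that $U_B=\C$. The element $t_1t_2^{-1}$ maps $\overline B$ to $B$, so $e_Bt_1t_2^{-1}$ is fixed by $\theta$.

For $B=\{H_1\}$, relation (3) applies to the diagonal elements of $G$ supported on coordinates $1$ and $j$. These generate all diagonal elements of $G$. So $U_B$ is a quotient of $\C S_{n-1}$, on which $\theta$ is inversion.
\end{proof}

The layer $\C G$ need not be good. We deal with it by enlarging it.

\begin{thm}
The algebra $\B$ is cellular for $G=G(m,p,n)$.
\end{thm}

\begin{proof}
We first extend the two actions of $G$ on $I_1$ to $\widetilde G$. On $I''$ both actions factor through $S_n$, by the last proof, so they extend.

For $I'$, let $\mathcal D$ be the cyclotomic Brauer algebra \cite{Ha,RX}. It has a basis of Brauer diagrams on $n$ strands with labels in $\mathbb Z/m$, contains $\C G(m,1,n)$, and has an anti-involution extending transposition. Give a closed loop with label $a$ the value $\delta_a$, where
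\[
\delta_0=\tau_{H^0_{12}},\qquad \delta_a=\delta_{-a}=c(H^0_{12},H^a_{12})\quad(a\ne0).
\]
Send $e_{H_i}$ to zero and $e_{H^a_{ij}}$ to the corresponding cap diagram. Relations (1)--(5) hold, so we get a homomorphism $\B\to\mathcal D$. It respects the anti-involutions.

This map is injective on $I'$. Indeed, $I'$ is spanned by elements $we_B$, and the diagram of $we_B$ determines $B$. If $we_B$ and $w'e_B$ have the same diagram, then $w^{-1}w'$ stabilizes $B$ and fixes the coordinates not involved in $B$. Lemma 5.1 then gives $we_B=w'e_B$.

The element $t_it_j$ generates $\widetilde G/G$ and fixes each cap joining $i$ and $j$. Hence $\widetilde Ge_B=Ge_B$ in $\mathcal D$, and likewise on the right. So the image of $I'$ is stable under $\widetilde G$ on both sides.

We obtain an algebra $\widetilde\B=\C\widetilde G\oplus I_1$ containing $\B$, and $\theta$ extends to it. The basis of $I_1$ given by Lemma 5.2 and Proposition 3.1 still satisfies \eqref{cell}, because $\widetilde Ge_B=Ge_B$. By Lemma 2.3, $\widetilde G$ is symmetric, so matrix units of $\C\widetilde G$ complete this basis to a cellular basis of $\widetilde\B$. Now apply Lemma 2.1 with $T=\C G$.
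\end{proof}

\section{The Remaining Exceptional Groups}

Six groups remain. We use their standard models, which are stable under complex conjugation. In each, the hyperplanes form one orbit and reflections with the same eigenvalue are conjugate, so $\theta$ is defined. Two hyperplanes are transverse exactly when their normals are orthogonal. A \emph{frame} is a transverse set of size $\dim V$. In each group the frames form one orbit.

\subsection{Types $H_3$ and $H_4$}

Here $\theta$ is inversion. The stabilizer of a hyperplane is the product of its reflection and the reflection subgroup fixing its root. So the layers of depth $0$ and $1$ are good.

Every transverse pair lies in a unique frame. In $H_3$, the stabilizer of a frame induces a group of order $3$ on it. Take a transverse pair $a,b$ of simple hyperplanes, and let $H$ be the third simple hyperplane. Computing $e_He_ae_b$ in two ways gives $k$ with $ke_ae_b=e_ae_b$ and $ka=b$ (compare \cite[Lemma 7.1]{Ch}). So $k$ permutes the frame cyclically.

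In $H_4$, any three members of a frame lie in a parabolic subgroup $H_3$. By Lemma 3.2, in both groups a full set $B$ with $|B|\ge2$ is a frame. The subgroup $K_B$ contains the reflections in $B$ and elements inducing every $3$-cycle. The stabilizer $\Gamma_B$ induces no transposition, so $K_B=\Gamma_B$. All layers are good.

\subsection{Types $G_{25}$ and $G_{32}$}

The coordinate hyperplanes form a frame, with reflections $t_i$ of order $3$. With $\omega=e^{2\pi\sqrt{-1}/3}$, the other roots of $G_{25}$ are $(1,\omega^a,\omega^b)$. In $G_{32}$, any three coordinate hyperplanes lie in a parabolic subgroup $G_{25}$, given in this form up to signs of coordinates.

\begin{lem}
The groups $G_{25}$ and $G_{32}$ are symmetric.
\end{lem}

\begin{proof}
The group $G_{25}=3^{1+2}\rtimes G_4$ has three standard generators fixed by $\theta$. The quotient map to $G_4$ identifies two of them. The irreducible representations $\psi$ of $G_4$ are its linear characters, their products with the reflection representation, and the symmetric square of that representation. All are symmetric.

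The irreducible representations of $G_{25}$ are $\psi$, $V\otimes\psi$, $\overline V\otimes\psi$, and the three twists by linear characters of the $8$-dimensional summand of $V\otimes\overline V$. The squares of their degrees sum to $24+216+216+192=648$. All of them inherit a symmetric form.

We have $G_{32}=\mathbb Z/3\times Sp_4(3)$, and $\theta$ fixes the scalar factor. Vinroot \cite{Vi} proved that $Sp_4(3)$ is symmetric for the outer automorphism $\iota$ given by conjugation by $\operatorname{diag}(-I_2,I_2)$. Put $\theta_\iota(x)=\iota(x)^{-1}$.

Complex conjugation is also outer, and the outer automorphism group has order $2$. So $\theta(x)=g\theta_\iota(x)g^{-1}$ for some $g$, and $z=g\theta_\iota(g)^{-1}$ is central because $\theta^2=1$. An irreducible representation is symmetric for $\theta$ exactly when $z$ acts trivially on it. The faithful representation $V$ is symmetric for $\theta$, so $z=1$.
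\end{proof}

In $G_{25}$, the roots $(1,0,0)$ and $(1,1,1)$ determine an edge $L$ with $G_L\cong G_4$. The central involution of $G_L$ is
\[
y:(z_1,z_2,z_3)\longmapsto(-z_1,-z_3,-z_2).
\]
By (3), it fixes $e_H$ for $H=\{z_1=0\}$.

For $B=\{H\}$, in either group, $\Gamma_B$ is generated by $t_1$, $y$ and the subgroup fixing the root of $H$. So $\Gamma_B/K_B$ is a quotient of $\langle t_2,t_3\rangle$ or of $G_{25}$, compatibly with $\theta$. This layer is good.

Each transverse pair lies in a unique frame. By Lemma 3.2, applied to the analogues of $y$, a full set $B$ with $|B|\ge2$ is a frame. For the coordinate frame, $K_B$ contains the $t_i$ and induces all permutations. The orders of $\Gamma_B$ are $3^3\cdot3!$ and $2\cdot3^4\cdot4!$. Hence $|\Gamma_B/K_B|\le2$, and all layers are good.

\subsection{Types $G_{33}$ and $G_{34}$}

These groups have $27$ and $567$ frames, of sizes $5$ and $6$. In $G_{33}$ each transverse pair lies in a unique frame, and in $G_{34}$ each transverse triple does. The stabilizer of a frame induces the alternating group on it. The kernel is generated by the reflections in the frame and the scalars in $G$.

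For any four members $a,b,c,d$ of a frame there is a hyperplane $H$ that is transverse to none of them, and the five generate a group of type $D_4$. Computing $e_He_ae_b$ in two ways gives an element $k$ such that
\begin{equation}\label{move}
ke_ae_b=e_ae_b,\qquad k\text{ induces }(a\,b)(c\,d)\text{ on the frame.}
\end{equation}
By Lemma 3.2, a full set with at least three members is a frame. For a frame $B$, \eqref{move} shows that $\Gamma_B/K_B$ is generated by scalars, which $\theta$ fixes.

Since the number of frames is odd, complex conjugation $\varphi$ stabilizes a frame, and hence also a transverse pair. It stabilizes a hyperplane in the standard models. Transverse pairs form a single orbit. So each layer has a representative with $\overline B=B$, and the frame layer is good.

\medskip\noindent{\bf The group $G_{33}$.}
We have $G_{33}=\{\pm1\}\times U_4(2)$ and $U_4(2)\rtimes\langle\varphi\rangle\cong W(E_6)$. The irreducible degrees of $U_4(2)$ sum to $576$, and the outer coset contains $36+540=576$ involutions \cite{At}. By Lemma 2.2, $G_{33}$ is symmetric.

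The stabilizer of a hyperplane is $\{\pm1\}\times N$, where $N\rtimes\langle\varphi\rangle\cong W(F_4)$. The subgroup $N=W(D_4)\rtimes\mathbb Z/3$ is the kernel of the character that is $-1$ on long reflections and $1$ on short ones. Triality fixes the representations of $W(D_4)$ of degrees $1,1,2,4,4,6,8$, and has two orbits on those of degree $3$. So the degrees of $N$ sum to $3\cdot26+2\cdot9=96$. The other coset in $W(F_4)$ contains $12+72+12=96$ involutions. Hence $N$ is symmetric.

For a pair $B=\{a,b\}$, the elements \eqref{move} induce the whole stabilizer of $B$ in the alternating group of the frame. They also conjugate the other three reflections of the frame into one another. So $|\Gamma_B/K_B|\le2$. All layers are good.

\medskip\noindent{\bf The group $G_{34}$.}
Let $z$ be the element $-1$ of $G$, and put $\varepsilon_\pm=(1\pm z)/2$. We treat the two factors of $\B=\varepsilon_+\B\times\varepsilon_-\B$ with different involutions.

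Let $B=\{a,b\}$ be a transverse pair. The hyperplanes transverse to both members form a system of type $D_4$. Its Weyl group $D$ permutes transitively the three frames containing $B$. By \eqref{move}, the stabilizer of $B$ is generated by $D$, the scalars, and elements fixing $e_B$. Again by \eqref{move}, any two orthogonal reflections of $D$ act in the same way on $e_B$.

Now $z$ is the product of the six reflections of a frame. Two of them fix $e_B$ and the other four act alike, so $ze_B=e_B$. Thus $\varepsilon_-I_2=0$, and $\varepsilon_-\B$ is cellular by Proposition 4.1.

For $\varepsilon_+\B$ we use the proof of Proposition 3.1, keeping only the simple $U_B$-modules on which $z$ acts trivially.

\emph{Depth two.} The group $D$ acts on $e_B$ through its quotient $S_3$. So $U_B$ is a quotient of $\C[S_3\times\mathbb Z/3]$, where the second factor consists of scalars. By Lemma 2.2, $S_3$ is symmetric for every automorphism of order at most $2$.

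\emph{Depth one.} The stabilizer of a hyperplane is the product of $G_{33}$ and the scalars, so it is symmetric.

\emph{Depth zero.} We must show that $G/\langle z\rangle=3_1.U_4(3).2_2$ is symmetric. The group $G\rtimes\langle\varphi\rangle$ is the automorphism group of the Coxeter--Todd lattice, and modulo scalars it is $U_4(3).(2^2)_{122}$ \cite{CS}. By \cite{At}, the coset of $\varphi$ in this quotient contains
\[
540+4536+126+5670=10872
\]
involutions. Since $\varphi$ inverts the centre of order $3$, each lifts to three involutions in $(G/\langle z\rangle)\varphi$.

On the other hand, for each of the three central characters of $3_1.U_4(3).2_2$, the irreducible degrees sum to $10872$. To see this from \cite{At}, consider the action of $2_2$ on the characters of $3_1.U_4(3)$.
\begin{itemize}
\item For trivial central character, the invariant characters have total degree $4516$. Two pairs fuse, into characters of degrees $560$ and $1280$. The total is $2\cdot4516+560+1280=10872$.
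\item For each nontrivial central character, the invariant characters have total degree $5076$. One pair fuses, into a character of degree $720$. The total is $2\cdot5076+720=10872$.
\end{itemize}
Lemma 2.2 applies, so $\varepsilon_+\B$ is cellular.

This exhausts the Shephard--Todd list. With Theorem 3.1, it proves Theorem 1.1. \qed

\section{Infinite Coxeter Groups}

Let $(W,S)$ be a Coxeter system of finite rank. The canonical presentation of \cite[Definition 8.2, Remark 8.1]{Ch} defines $B_W(\Upsilon)$ as follows. It is generated by $W$ and elements $e_s$ for $s\in S$, subject to the relations of the algebras of the finite standard parabolic subgroups of rank at most two.

Over $\C$, every simple module of an affine cellular algebra is finite dimensional \cite[Theorem 3.12]{KX}. So Theorem 1.2 follows from the next statement.

\begin{thm}
If $W$ is infinite, then $B_W(\Upsilon)$ has an infinite dimensional simple module.
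\end{thm}

\begin{proof}
There are only finitely many elementary roots \cite{BH}, so some root dominates another. Hence there are reflections $s,u$ such that $su$ has infinite order. Let $\mathcal C$ be the conjugacy class of $s$, and choose $\gamma\in\C$ with $\gamma\ne\tau_s$. For $x,y\in\mathcal C$ put
\[
g(x,y)=\begin{cases}
\tau_s&\text{if }x=y,\\
\sum_{r}\mu_r&\text{if $x\ne y$ and $xy$ has finite order,}\\
\gamma&\text{if $xy$ has infinite order.}
\end{cases}
\]
The sum is over the reflections $r$ with $ryr=x$, of which there are at most two. The function $g$ is invariant under conjugation.

On $M=\bigoplus_{y\in\mathcal C}\C v_y$ define $wv_y=v_{wyw^{-1}}$ and $e_xv_y=g(x,y)v_x$. Let $e_x$ act as zero for $x\notin\mathcal C$. Relations (1)--(3) hold by invariance of $g$.

Suppose $x\ne y$ lie in a finite standard parabolic subgroup of rank two. Any reflection conjugating $y$ to $x$ has its root in the span of their roots, so it lies in that subgroup. Both sides of (5) therefore act as $g(x,y)$ times the same map, or as zero if $x$ or $y$ is outside $\mathcal C$. In the situation of (4) both products act as zero. So $M$ is a $B_W(\Upsilon)$-module.

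The common kernel $M_0$ of the $e_x$ is a submodule. A vector outside $M_0$ is sent by some $e_x$ to a nonzero multiple of $v_x$, and $v_x$ generates $M$. Hence $M/M_0$ is simple or zero, and its dimension is the rank of the matrix $g$.

The reflections $(su)^ks(su)^{-k}$, $k\in\mathbb Z$, lie in $\mathcal C$, and the product of two distinct ones has infinite order. On them $g$ has diagonal entries $\tau_s$ and all other entries $\gamma\ne\tau_s$. This submatrix has infinite rank.
\end{proof}

\section{Conclusions}

For nonzero loop parameters, the algebra of a Coxeter group of finite rank is affine cellular exactly when the group is finite. For every finite pseudo reflection group it is cellular and quasi-hereditary. In particular it has finite global dimension, and its Cartan matrix is symmetric of determinant $1$.

Two cases are not covered. Lemma 3.3 uses $\tau_H\ne0$, so we make no general claim at $\tau_H=0$. Nor do we treat the larger algebra of \cite{Ma2,An}, in which the second part of relation (3) is omitted and relation (5) need not reduce to one term.

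The deeper problem attached to these algebras is the linearity of complex braid groups, for which Marin \cite{Ma1} proposed the generalized Lawrence--Krammer representation. The present paper does not solve that problem.

\begin{thebibliography}{CFW}
\bibitem[An]{An} I. Andreou, The representations of the Brauer--Chen algebra, arXiv:2404.16011.
\bibitem[At]{At} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson, \emph{Atlas of Finite Groups}, Oxford, 1985.
\bibitem[BH]{BH} B. Brink, R. B. Howlett, A finiteness property and an automatic structure for Coxeter groups, \emph{Math. Ann.} 296 (1993).
\bibitem[Ca]{Ca} F. Caselli, Involutory reflection groups and their models, \emph{J. Algebra} 324 (2010).
\bibitem[Ch]{Ch} Z. Chen, Flat connections and Brauer type algebras, \emph{J. Algebra} 365 (2012). Numbering as in arXiv:1102.4389.
\bibitem[CFW]{CFW} A. M. Cohen, B. Frenk, D. B. Wales, Brauer algebras of simply laced type, \emph{Israel J. Math.} 173 (2009).
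\bibitem[CS]{CS} J. H. Conway, N. J. A. Sloane, The Coxeter--Todd lattice, the Mitchell group, and related sphere packings, \emph{Math. Proc. Cambridge Philos. Soc.} 93 (1983).
\bibitem[Ea]{Ea} J. East, Cellular algebras and inverse semigroups, \emph{J. Algebra} 296 (2006).
\bibitem[Go]{Go} F. M. Goodman, Cellularity of cyclotomic Birman--Wenzl--Murakami algebras, \emph{J. Algebra} 321 (2009).
\bibitem[GL]{GL} J. J. Graham, G. I. Lehrer, Cellular algebras, \emph{Invent. Math.} 123 (1996).
\bibitem[Ha]{Ha} R. H\"aring-Oldenburg, Cyclotomic Birman--Murakami--Wenzl algebras, \emph{J. Pure Appl. Algebra} 161 (2001).
\bibitem[KM]{KM} N. Kawanaka, H. Matsuyama, A twisted version of the Frobenius--Schur indicator and multiplicity-free permutation representations, \emph{Hokkaido Math. J.} 19 (1990).
\bibitem[KX]{KX} S. K\"onig, C. Xi, Affine cellular algebras, \emph{Adv. Math.} 229 (2012).
\bibitem[LT]{LT} G. I. Lehrer, D. E. Taylor, \emph{Unitary Reflection Groups}, Cambridge, 2009.
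\bibitem[Ma1]{Ma1} I. Marin, Krammer representations for complex braid groups, \emph{J. Algebra} 371 (2012).
\bibitem[Ma2]{Ma2} I. Marin, Truncations and extensions of the Brauer--Chen algebra, arXiv:1901.06133.
\bibitem[OT]{OT} P. Orlik, H. Terao, \emph{Arrangements of Hyperplanes}, Springer, 1992.
\bibitem[RX]{RX} H. Rui, J. Xu, On the semisimplicity of the cyclotomic Brauer algebras II, \emph{J. Algebra} 312 (2007).
\bibitem[Vi]{Vi} C. R. Vinroot, Twisted Frobenius--Schur indicators of finite symplectic groups, \emph{J. Algebra} 293 (2005).
\bibitem[Wi]{Wi} S. Wilcox, Cellularity of diagram algebras as twisted semigroup algebras, \emph{J. Algebra} 309 (2007).
\end{thebibliography}

\end{document}
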